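\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Repairable Fountain Codes with Optimal Locality\\ and Linear-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asteris and Dimakis showed that a systematic Fountain code whose parities combine $c\log k$ random inputs is decodable from $(1+\epsilon)k$ symbols, except with probability $k/q+k^{-\rho}$, when $c=(8+\rho+2\epsilon)/\epsilon$ and the field size $q$ exceeds $k$. We remove the condition on the field and find the optimal sparsity. For every field, degree and overhead, the worst-case failure probability of their ensemble is within an absolute constant factor of the best possible for a systematic Fountain code, linear or not, of the same average degree. For failure probability $k^{-\rho}$, the optimal average degree is $\bigl((1+\rho)\ln k-\ln\ln k+O(1)\bigr)/\epsilon$.

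We then construct codes, over every field, whose \emph{maximum} degree is $(1+o(1))(1+\rho)\epsilon^{-1}\ln k$ and which are encoded and decoded in $O(k)$ operations. This answers the question of Asteris and Dimakis on combining locality with near-linear decoding. If a symbol consists of a large enough constant number of field elements, the missing systematic symbols may even be chosen after the parities are revealed.
\end{abstract}

\section{Introduction}

A Fountain code turns $k$ input symbols into an unbounded stream of independently generated symbols, from which slightly more than $k$ should determine the input. Distributed storage places two further demands on such a code. It should be systematic, so that data can be read without decoding. Its parities should also be sparse, so that a lost symbol can be rebuilt from a few others.

Asteris and Dimakis \cite{AD} met both demands with a simple random ensemble. Their main theorem bounds the failure probability at overhead $\epsilon k$ by $k/q+k^{-\rho}$, for parities of degree $(8+\rho+2\epsilon)\epsilon^{-1}\log k$ over $\F_q$. The bound is vacuous unless $q>k$, and the accompanying converse gives only the order $\Omega(\log k)$. Their fastest decoder takes $k^2\,\mathrm{polylog}\,k$ steps, and they left open whether locality is compatible with near-linear decoding.

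\textbf{Our Contribution:}
We first give a sharp analysis of the same ensemble, valid for every field and every overhead (Theorem~\ref{thm:main}). The term $k/q$ disappears, and average degree $(1+\rho)\epsilon^{-1}\ln k$ gives failure probability $k^{-\rho}$ even over $\F_2$. A converse for all systematic Fountain codes shows that no other choice of parities does substantially better (Theorem~\ref{thm:converse}).

We then show that optimal locality is compatible with linear complexity. Our new codes attain the constant $(1+\rho)/\epsilon$ as a bound on the maximum degree, with $O(k)$ encoding and decoding (Theorem~\ref{thm:linear}). A variant with $O(k\log k)$ complexity also has the logarithmic availability of the original ensemble (Theorem~\ref{thm:avail}).

The new construction has limitations. Its constants are large, and its fixed graphs come from the probabilistic method. When a symbol is a single field element, we require the set of missing systematic symbols to be random, as in the statement of the theorem in \cite{AD}, or the inputs to be permuted at random once. We do not know whether a fixed scalar code of logarithmic locality can be decoded in linear time for every such set. For vector symbols of constant length we remove this restriction.

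\section{Problem Description}

The input is $(u_1,\dots,u_k)\in\Sigma^k$, for a finite alphabet with $|\Sigma|\ge2$. A \emph{systematic Fountain code} is a probability distribution on functions $\Sigma^k\to\Sigma$. The encoder outputs the input itself, followed by \emph{parities}, which are the values of functions drawn independently from this distribution. The \emph{support} of a parity is the set of inputs on which it depends, and its \emph{degree} is the size of the support. We consider four properties.
\begin{itemize}
\item \emph{Locality}: the maximum degree of a parity. As in \cite{AD}, this is the measure of repair cost that we optimize.
\item \emph{Reliability}. The decoder lacks the inputs in a set $M\subseteq[k]$ of size $m$. It holds the other inputs and $N=m+h$ parities, hence $k+h$ symbols in all. Let $P_f(M,h)$ be the probability that these symbols do not determine the input, that is, that two different inputs produce the same received symbols.
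\item \emph{Availability}: the number of disjoint sets of other symbols, each of size at most the locality, from which an input can be computed.
\item \emph{Complexity}. Field operations and operations on $O(\log k)$-bit words have unit cost. The decoder knows which function each parity computes.
\end{itemize}
For a linear code over $\Sigma=\F_q$ with generator matrix $[\,\mathbf I\mid\mathbf P\,]$, the quantity $P_f(M,h)$ is the probability that the $k+h$ received columns have rank less than $k$. Equivalently, the $m\times N$ submatrix of $\mathbf P$ on the rows $M$ and the received columns has rank less than $m$.

\section{Prior Work}

LT codes \cite{LT} and Raptor codes \cite{Raptor} have fast decoders. However, the former are not systematic, and the systematic form of the latter has dense parities. Gummadi \cite{Gummadi} gave systematic variants with cheap repair, but their overhead cannot be made arbitrarily small. The closest work is \cite{AD}. The hypothesis $q>k$ persists in later work on those codes, such as \cite{KRG}.

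Mazumdar, Chandar and Wornell \cite{MCW} studied sparse generator matrices of fixed rate. They proved logarithmic lower bounds on the row weight and matched them in order by encoding blocks of logarithmic length separately. Such a splitting is a natural route to near-linear decoding under random erasures. However, it ties the sparsity to the error exponent of a block, and it needs the erasures to be spread evenly among the blocks.

Several of our tools are borrowed. Exposing one column at a time, with a subspace estimate in the manner of Odlyzko \cite{Odlyzko}, is standard for matrices with independent entries; see \cite{BKW}. The first part of Theorem~\ref{thm:main} is a short adaptation of that method. The second part truncates the usual union bound for maximum likelihood decoding; see, for example, \cite{LLBP}. The use of matchings comes from \cite{AD}.

In the new construction, the cascade of expanders is a truncated form of those of Spielman \cite{Spielman} and of Tornado codes \cite{Tornado}. Small dense blocks, and the spreading of each symbol over many of them, come from Alon, Edmonds and Luby \cite{AEL}. Edmonds and Luby \cite{EL} use a hierarchy of blocks in a rateless code. Leaving the last few erasures to an outer code is the principle of Raptor codes. The ingredient we add is a shared \emph{mask} on every parity, which lets the same parity serve both the inner and the outer code.

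\section{Optimal Repairable Fountain Codes}
\label{sec:codes}

In the \emph{Asteris--Dimakis ensemble}, a parity column is formed by drawing $d$ positions of $[k]$ uniformly with replacement. Each selected position receives an independent uniform element of $\F_q$, and the other entries are zero. A given entry is nonzero with probability
\begin{equation}\label{eq:p}
p=\Bigl(1-\frac1q\Bigr)\Bigl(1-\Bigl(1-\frac1k\Bigr)^{d}\Bigr),
\end{equation}
so the average degree is $pk$. Define
\[
\Lambda(p,h)=(1-p)^{h+1}\min\{k,1/p\}.
\]

\begin{theorem}\label{thm:main}
The Asteris--Dimakis ensemble has the following properties.
\begin{enumerate}[(i)]
\item For all $k,d\ge1$, every field $\F_q$, every $h\ge0$ and every $M$,
\[
P_f(M,h)\le1-\prod_{j=h+1}^{h+m}\bigl(1-(1-p)^j\bigr)\le\Lambda(p,h).
\]
\item Fix $\epsilon>0$. Let $h=\lceil\epsilon k\rceil$, $d=\Theta(\ln k)$, $m\ge1$ and $\mu=m(1-p)^{m+h}$, where $q$ and $m$ may vary arbitrarily with $k$. If $\mu\ln^2k\to0$, then $P_f(M,h)=(1+o(1))\mu$.
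\end{enumerate}
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
Consider any systematic Fountain code, over any alphabet, of average degree at most $pk$, where $0<p<1$. If $M$ is a uniformly random $m$-subset of $[k]$, then
\[
\E\,P_f(M,h)\ge1-\bigl(1-(1-p)^{m+h}\bigr)^m .
\]
For $m=\min\{k,\lfloor1/p\rfloor\}$, this is at least $1-e^{-\Lambda(p,h)/e}\ge0.3\min\{1,\Lambda(p,h)\}$.
\end{theorem}

Thus the worst-case failure probability of the ensemble is optimal to within an absolute constant factor, for all parameters. In the setting of Theorem~\ref{thm:main}(ii), it is optimal to within a factor $1+o(1)$ for each $m$ separately.

Fix $\epsilon,\rho>0$ and let $h=\lceil\epsilon k\rceil$. The function $\Lambda$ decreases in $p$, and for $pk=\Theta(\ln k)$ it equals $(1+o(1))e^{-\epsilon pk}/p$. Hence the least average degree that gives failure probability $k^{-\rho}$ for every $m$ is
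\begin{equation}\label{eq:opt}
\frac{(1+\rho)\ln k-\ln\ln k}{\epsilon}+O(1).
\end{equation}
In particular, $d=\lceil\frac{q}{q-1}\frac{1+\rho}{\epsilon}\ln k\rceil$ suffices over every field when $k$ is large.

We turn to fast decoding. Symbols now lie in $\Sigma=\F_q^D$, and $D=1$ is the scalar case. In the next two theorems, the implied constants and the threshold for $k$ depend only on $\epsilon$, $\rho$ and $D$.

\begin{theorem}\label{thm:linear}
For every $\epsilon>0$ there is a $D_0$ with the following property. Fix $\rho>0$, and fix $D=1$ or $D\ge D_0$. For all large $k$ and every $q$, there is an $\F_q$-linear systematic Fountain code over $\F_q^D$ with locality at most
\[
\ell=\frac{1+\rho}{\epsilon}\ln k+O\bigl((\ln\ln k)^4\bigr),
\]
and a decoder, such that the following hold for any number $N$ of parities with $\epsilon k\le N\le\lceil(1+\epsilon)k\rceil$.
\begin{enumerate}[(i)]
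\item After $O(k)$ operations on the input, each parity is produced in $O(1)$ operations. The decoder uses $O(k)$ operations.
\item If $D=1$ and $M$ is uniformly random of any given size $m\le N-\epsilon k$, the decoder succeeds with probability at least $1-k^{-\rho}$.
\item If $D\ge D_0$, then with probability at least $1-k^{-\rho}$ the $N$ parities are such that the decoder succeeds for \emph{all} $M$ with $|M|\le N-\epsilon k$.
\item With probability at least $1-k^{-\rho}$, every input can be computed from one of the $N$ parities and at most $\ell-1$ other inputs.
\end{enumerate}
\end{theorem}

By \eqref{eq:opt}, the leading term of $\ell$ cannot be reduced, even for nonlinear codes with unrestricted decoding time. If the inputs are relabeled by one uniformly random permutation, shared by all parities, then (ii) holds for each fixed $M$.

\begin{theorem}\label{thm:avail}
There are constants $a_0,c_0,C>0$, depending only on $\epsilon$ and $\rho$, such that for each integer $a$ with $a_0\le a\le c_0\ln k$, Theorem~\ref{thm:linear} holds with $O(ak)$ in place of $O(k)$ and with the following addition. If at least $Ck$ parities are stored, then with probability at least $1-k^{-\rho}$ every input has availability at least $\lfloor a/2\rfloor$.
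\end{theorem}

One construction gives both theorems, with $a=a_0$ for Theorem~\ref{thm:linear}. Put $\eta=\epsilon/(10(1+\epsilon))$. Choose an integer $R\ge256$, and then an integer $b$, so large that
\begin{equation}\label{eq:const}
e^{-\eta\epsilon R/64}\le\delta:=2^{-13}R^{-2},\qquad
\frac{64(2+\epsilon)}{\epsilon^2b}+2^{-\epsilon b/8}\le\delta .
\end{equation}
Further, put
\begin{gather*}
\kappa=\min\Bigl\{\frac{\epsilon^2\delta}{16},\frac{\delta^2}{2(2+\epsilon)b^2}\Bigr\},\qquad D_0=\lceil1/\kappa\rceil,\qquad c_0=\frac{\eta}{2\ln(2/\eta)},\\
\beta=\frac{\rho}{4(1+\rho)},\qquad a_0=\lceil4/\beta\rceil,\qquad r=\Bigl\lceil\frac{(1+\rho)\ln k+2}{\epsilon}\Bigr\rceil .
\end{gather*}
Let $J$ be the least integer with $R^J\ge(\ln\ln k)^4$.

An \emph{$(n,r,a,\beta)$-family} is an indexed family of $a\lceil n/r\rceil$ subsets of $[n]$ with three properties. Each member has size at most $r$. Each element lies in exactly $a$ members. Finally, every $U\subseteq[n]$ with $|U|\le2^{-3-4/\beta}n/r^2$ is met in exactly one element by at least $(1-\beta)a|U|$ members. Lemma~\ref{lem:exp} below supplies such families.

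The input consists of $K=Dk$ field elements, which we call \emph{coordinates}. Three structures are fixed in advance.
\begin{itemize}
\item \emph{Cells.} These are $\lfloor K/b\rfloor$ disjoint sets of $b$ coordinates. For $D=1$ they are arbitrary. For $D\ge D_0$ they are chosen after Lemma~\ref{lem:cells}.
\item \emph{Cascade.} The $n_0=K$ nodes of level $0$ are the coordinates. For $1\le j\le J$, take an $(n_{j-1},R,8,\frac12)$-family on level $j-1$. Each of its $n_j=8\lceil n_{j-1}/R\rceil$ members defines a node of level $j$, equal to the sum of its elements, which we call its children.
\item \emph{Masks.} Take a $(k,r,a,\beta)$-family on the inputs. Each of its $L=a\lceil k/r\rceil$ members $B$ defines a mask $y_B=\sum_{i\in B}u_i\in\F_q^D$.
\end{itemize}

A parity has the form
\[
v=y_B+z,
\]
where the mask is uniformly random and the \emph{payload} $z\in\F_q^D$ is chosen independently of it. With probability $\eta$ the parity is \emph{bare}, and $z=0$. Otherwise each of the $D$ entries of $z$, called \emph{slots}, is independently
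\begin{itemize}
\item with probability $1-2\eta$, a uniformly random linear combination of the coordinates of a uniformly random cell;
\item with probability $\eta$, a uniformly random node from the union of levels $1,\dots,J$;
\item with probability $\eta$, a uniformly random node of level $J$.
\end{itemize}
An input \emph{feeds} the payload if one of its coordinates lies in one of the chosen cells or is a descendant of one of the chosen nodes. The degree of $v$ is at most $\ell:=r+D\max\{b,R^J\}$, which has the stated form.

The decoder works in four stages.
\begin{enumerate}
\item From each non-bare parity, subtract a bare parity with the same mask, if there is one. The payloads obtained, and their slots, are \emph{exposed}.
\item In each cell, use the exposed slots to solve for the missing coordinates, if they are determined.
\item Mark the nodes given by exposed slots as known. For $j=J,\dots,1$ in turn, as long as a known node of level $j$ has exactly one unknown child, solve for that child.
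\item Let $U$ be the set of inputs not yet completely known. A parity \emph{releases} $U$ if its mask contains exactly one input of $U$ and no input of $U$ feeds its payload. As long as such a parity exists, solve for that input and remove it from $U$.
\end{enumerate}

\section{A graph perspective}

Join each missing input to the received parities that depend on it. Decoding requires a matching that saturates $M$, and the simplest obstruction is an isolated input. The expected number of these is $\mu=m(1-p)^{m+h}$, which peaks near $m=1/p$.

One might hope to beat this estimate by correlating the edges, so that isolated inputs occur in clusters. Theorem~\ref{thm:converse} rules this out. A matching covers different inputs by \emph{different} parities, and the probability of such disjoint coverage is at most the product of the individual probabilities.

The graph also explains the masks. For optimal locality, almost every parity must help to cover about $r$ inputs. For small overhead and fast decoding, almost every parity should be an equation within a small cell. A masked parity does both. The masks are few enough that bare parities reveal almost all of them, so the payloads can be used in Stages 2 and 3. Once few inputs remain unknown, almost all payloads can be recomputed, and in Stage 4 the same parities act as copies of their masks. No separate budget of parities is therefore spent on coverage.

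\section{Analysis and Proofs}

We use two standard tail bounds. A sum of $n$ independent $\{0,1\}$ variables, or of $n$ samples drawn without replacement from a $\{0,1\}$ population, exceeds its mean by $t$ with probability at most $e^{-2t^2/n}$ \cite{Hoeffding}. A function of $n$ independent variables, each of which can change its value by at most $2$, exceeds its mean by $t$ with probability at most $e^{-t^2/(2n)}$ \cite{McDiarmid}.

\subsection{Proof of Theorem \ref{thm:main}}

Write $\theta=1-p=\frac1q+(1-\frac1q)(1-\frac1k)^d$. Let $\mathbf A$ be the $m\times N$ matrix of received parity columns, restricted to the rows $M$.

\begin{lemma}\label{lem:sub}
A column of $\mathbf A$ lies in a fixed subspace $V\subseteq\F_q^M$ of codimension $j$ with probability at most $\theta^j$.
\end{lemma}
\begin{proof}
There is a set $I\subseteq M$ of size $j$ such that the entries outside $I$ of a vector in $V$ determine its entries on $I$. Condition on the set $T$ of selected positions and on the values outside $I$. The column then lies in $V$ with probability at most $q^{-|T\cap I|}$. Expanding the product and using $1-t/k\le(1-1/k)^t$ gives
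\begin{align*}
\E\,q^{-|T\cap I|}&=\E\prod_{i\in I}\Bigl(\frac1q+\Bigl(1-\frac1q\Bigr)\mathbf 1_{i\notin T}\Bigr)\\
&=\sum_{t=0}^j\binom jt q^{-(j-t)}\Bigl(1-\frac1q\Bigr)^t\Bigl(1-\frac tk\Bigr)^d\le\theta^j.\qedhere
\end{align*}
\end{proof}

\subsubsection{The bound for all parameters}
Put $f(j,n)=\prod_{i=n-j+1}^n(1-\theta^i)$ for $n\ge j\ge0$, and $f(j,n)=0$ for $n<j$. We claim that $n$ independent columns complete any subspace of codimension $j$ to the whole space with probability at least $f(j,n)$. This is trivial if $j=0$ or $n<j$. Otherwise,
\[
f(j,n-1)=(1-\theta^{n-j})f(j-1,n-1)\le f(j-1,n-1).
\]
By Lemma~\ref{lem:sub} and induction on $n$, the probability is at least
\[
\theta^jf(j,n-1)+(1-\theta^j)f(j-1,n-1)=(1-\theta^n)f(j-1,n-1)=f(j,n).
\]
Taking $j=m$ and $n=m+h$ gives the first inequality of (i). The second follows from $\sum_{j=h+1}^{h+m}\theta^j\le\theta^{h+1}\min\{m,1/p\}$.

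\subsubsection{The asymptotic formula}
Since $P_f(M,h)$ depends only on $|M|$, Theorem~\ref{thm:converse}, proved independently below, gives $P_f(M,h)\ge1-e^{-\mu}=(1-o(1))\mu$.

For the upper bound, fix $W\subseteq M$ of size $w$. Let $P_w$ be the probability that $\mathbf x\mathbf A=0$ for some $\mathbf x$ with support exactly $W$. Then $P_f(M,h)\le\sum_{w\ge1}\binom mwP_w$, and the term $w=1$ equals $\mu$.

The number $X$ of columns whose selected positions meet $W$ is binomial with parameters $N$ and $\tau_w=1-(1-w/k)^d$. Given the selected positions, the event defining $P_w$ has probability at most $\min\{1,(q-1)^wq^{-X}\}$. This is at most $Q^{w-X}$ for every real $Q\in[1,q]$. Therefore
\begin{equation}\label{eq:Pw}
P_w\le Q^w\bigl(1-(1-1/Q)\tau_w\bigr)^N\qquad(1\le Q\le q),
\end{equation}
and for $Q=q$ the factor $Q^w$ may be replaced by $(q-1)^w$. Fix $\gamma\in(0,1)$ with $\gamma\ln(2e/\gamma)\le\epsilon/8$. We consider three ranges of $w$.

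\begin{enumerate}[(a)]
\item Let $2\le w\le k/d^2$. Here $\tau_w\ge1-e^{-wd/k}\ge w(d-1)/k$. Take $Q=\min\{q,d\}$. Then $(1-1/Q)(d-1)\ge(1-1/q)d-2\ge pk-2$. Since $N=O(k)$ and $Np^2\to0$,
\[
\binom mwP_w\le\bigl(md\,e^{-N(p-2/k)}\bigr)^w\le(C_1d\mu)^w
\]
for a constant $C_1$. These terms sum to $O(d^2\mu^2)=o(\mu)$.

\item Let $k/d^2<w\le\gamma k$. Take $Q=2$ and use $\tau_w\ge\frac12\min\{1,wd/k\}$ to get $P_w\le2^w\exp(-\frac\epsilon4\min\{k,wd\})$. By the choice of $\gamma$, and because $\ln(2ed^2)\le\epsilon d/8$ for large $k$,
\[
\binom mw2^w\le e^{w\ln(2ek/w)}\le\exp\Bigl(\frac\epsilon8\min\{k,wd\}\Bigr).
\]
Each term is therefore at most $e^{-\epsilon k/(8d)}$.

\item Let $w>\gamma k$, and put $Q_0=4^{1/\epsilon}$. For $Q\le Q_0$, the last factor of \eqref{eq:Pw} is at most $(1/Q+e^{-\gamma d})^N=Q^{-N}e^{o(k)}$. If $q\le Q_0$, take $Q=q$. The terms sum to at most $q^{m-N}e^{o(k)}\le2^{-\epsilon k+o(k)}$. If $q>Q_0$, take $Q=Q_0$. The terms sum to at most $2^mQ_0^{m-N}e^{o(k)}\le2^{-k+o(k)}$.
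\end{enumerate}
As $\mu\ge k^{-O(1)}$, ranges (b) and (c) also contribute $o(\mu)$. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:converse}}

Let $S_1,\dots,S_N$ be the supports of the received parities. Put $p_i=\Pr(i\in S_1)$, so that $\sum_ip_i\le pk$.

Fix $M$, and suppose that some $W\subseteq M$ meets fewer than $|W|$ supports. Varying only the inputs in $W$ gives $|\Sigma|^{|W|}$ inputs and at most $|\Sigma|^{|W|-1}$ received words, so decoding fails. By Hall's theorem, success therefore requires an injection $\phi:M\to[N]$ with $i\in S_{\phi(i)}$ for all $i\in M$.

We use the van den Berg--Kesten--Reimer inequality \cite{BK,BF,Reimer}. For events $E,F$ in a finite product probability space, let $E\,\square\,F$ be the set of outcomes for which there are two disjoint sets of coordinates whose values force $E$ and $F$, respectively. Then $\Pr(E\,\square\,F)\le\Pr(E)\Pr(F)$.

Our coordinates are $S_1,\dots,S_N$. Order $M$ as $i_1,\dots,i_m$. Let $E_t$ be the event that $i_1,\dots,i_t$ can be matched, and let $F_t$ be the event that $i_t$ lies in some support. The matched supports show that $E_t\subseteq E_{t-1}\,\square\,F_t$. By induction,
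\[
1-P_f(M,h)\le\prod_{i\in M}g_i,\qquad g_i=1-(1-p_i)^N.
\]
By Maclaurin's inequality, the average of this product over all $m$-sets is at most $(\frac1k\sum_ig_i)^m$. By concavity, $\frac1k\sum_ig_i\le1-(1-p)^N$. This proves the first claim.

Now let $m=\min\{k,\lfloor1/p\rfloor\}$. If $p\le1/k$, then $m(1-p)^{m-1}\ge k(1-1/k)^{k-1}\ge k/e$. Otherwise $\frac1{m+1}<p\le\frac1m$. Since $mp(1-p)^{m-1}$ increases with $p$ on this interval, it is at least $(\frac m{m+1})^m\ge1/e$. In both cases $m(1-p)^{m+h}\ge\Lambda(p,h)/e$. The second claim follows from $(1-t)^m\le e^{-mt}$, the concavity of $1-e^{-t/e}$, and $1-e^{-1/e}>0.3$. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:linear}}

We allow any $a_0\le a\le c_0\ln k$, since Theorem~\ref{thm:avail} needs this range. Throughout, $k$ is large, and \emph{negligible} means $k^{-\omega(1)}$.

\subsubsection{Existence of the fixed structures}

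\begin{lemma}\label{lem:exp}
An $(n,r,a,\beta)$-family exists whenever $0<\beta\le\frac12$, $a\ge4/\beta$ and $1\le r\le n$. If $a^4r^4=o(n)$ and $n$ is large, it can be chosen so that, for each $i$, some $a-1$ of the members containing $i$ pairwise intersect only in $i$.
\end{lemma}
\begin{proof}
Let $n'=\lceil n/r\rceil$ and pad $[n]$ to $rn'$ elements. Take $a$ independent uniform partitions into $n'$ parts of size $r$, and then delete the padding.

Fix $U$ of size $s$, where $1\le s\le2^{-3-4/\beta}n/r^2$. In each partition, place the elements of $U$ one at a time. Call a step a collision if the element joins a part that already meets $U$. After $t<s$ elements have been placed, a collision has conditional probability at most $t(r-1)/(rn'-t)\le t/n'\le sr/n$.

If there are $c$ collisions in all, at least $as-2c$ parts meet $U$ exactly once. So $U$ violates the definition only if $c>\beta as/2$. This has probability at most
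\[
2^{as}(sr/n)^{\beta as/2}=(2^{2/\beta}sr/n)^{\beta as/2}\le(2^{2/\beta}sr/n)^{2s}.
\]
There are at most $(en/s)^s$ sets of size $s$. The total probability of a violation is thus at most
\[
\sum_s\bigl(e\,2^{4/\beta}r^2s/n\bigr)^s\le\sum_{s\ge1}(e/8)^s<0.52.
\]

For the last claim, fix $i$. With $i$ removed, the $a$ parts containing it are independent uniform $(r-1)$-subsets of the other elements. Each meets the union of the earlier ones with conditional probability at most $ar^2/(n-1)$. This happens twice with probability at most $a^4r^4/(n-1)^2=o(1/n)$. With probability $1-o(1)$, it therefore suffices to discard one part for each $i$.
\end{proof}

We choose the masks to have this additional property. For the cascade, $R^J=O((\ln\ln k)^4)$, and induction gives $K(8/R)^j\le n_j\le K(16/R)^j$ for $j\le J$. In particular, every level has more than $R$ nodes. Since $R\ge256$,
\begin{equation}\label{eq:levels}
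\sum_{j=1}^Jn_j\le\frac{32K}R,\qquad n_J\le KR^{-J/2}\le\frac K{(\ln\ln k)^2}.
\end{equation}
Every set $U$ of at most $2^{-11}n_{j-1}/R^2=4\delta n_{j-1}$ nodes of level $j-1$ has at least $4|U|$ nodes of level $j$ with exactly one child in $U$.

Given $M$, call a cell \emph{overloaded} if more than $(|M|/k+\epsilon/4)b$ of its coordinates belong to missing inputs. Call $M$ \emph{balanced} if fewer than $\delta K/b$ cells are overloaded.

\begin{lemma}\label{lem:cells}
If the coordinates are assigned to the cells by a uniformly random permutation, a fixed $M$ is unbalanced with probability at most $e^{-\kappa K}$.
\end{lemma}
\begin{proof}
The union of $\lceil\delta K/b\rceil$ given cells is a uniform sample of at least $\delta K$ coordinates. By Hoeffding's inequality, all these cells are overloaded with probability at most $e^{-\epsilon^2\delta K/8}$. By \eqref{eq:const}, the number of choices of cells is at most $2^{K/b}\le e^{\epsilon^2\delta K/16}$.
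\end{proof}

For $D\ge D_0$ we have $2^ke^{-\kappa K}\le(2/e)^k<1$, so we can fix the cells so that every $M$ is balanced. For $D=1$ and any fixed cells, symmetry shows that a uniformly random $M$ is unbalanced with probability at most $e^{-\kappa k}$.

\subsubsection{Stage 1 exposes most payloads}
We have $L\le2ak/r\le2c_0\epsilon k$. A given mask therefore has no bare copy with probability at most $e^{-\eta N/L}\le\eta/2$. Since $L\ge k/r$, McDiarmid's inequality shows that more than $\eta L$ masks lack a bare copy with probability $\exp(-\Omega(k/\ln^2k))$.

Suppose that at most $\eta L$ do. Given the set of bare parities and their masks, each other parity is exposed independently with probability at least $1-\eta$. By Hoeffding's inequality, except with negligible probability, at most $1.5\eta N$ parities are bare and at most $1.5\eta N$ others are not exposed. The number $N'$ of exposed payloads then satisfies
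\[
N'\ge(1-3\eta)N.
\]

For the analysis of Stages 2 and 3, condition on the choices of masks and on the set of bare parities, and assume this inequality. The exposed slots remain independent, with their original distribution. Their number satisfies $\epsilon K/2\le DN'\le(2+\epsilon)K$.

\subsubsection{Stage 2 leaves at most $4\delta K$ coordinates}
Fix a balanced $M$ with $|M|=xk\le N-\epsilon k$. Consider a cell that is not overloaded, with $w\le(x+\epsilon/4)b$ missing coordinates. The number $Y$ of exposed slots that choose this cell is binomial with mean $\lambda=(1-2\eta)DN'/\lfloor K/b\rfloor$, where
\[
(x+\epsilon/2)b\le(1-5\eta)(x+\epsilon)b\le\lambda\le(2+\epsilon)b .
\]
By Chebyshev's inequality, $\Pr(Y<w+\epsilon b/8)\le64(2+\epsilon)/(\epsilon^2b)$. A system of $Y$ uniform equations in $w$ unknowns has a nonzero kernel with probability at most $q^{w-Y}$. By \eqref{eq:const}, the cell remains unsolved with probability at most $\delta$.

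Changing one slot affects at most two cells. By McDiarmid's inequality, more than $2\delta K/b$ cells that are not overloaded remain unsolved with probability at most
\[
\exp\Bigl(-\frac{(\delta K/b)^2}{2(2+\epsilon)K}\Bigr)\le e^{-\kappa K}.
\]
Otherwise, counting also the overloaded cells and the coordinates outside all cells, at most $3\delta K+b\le4\delta K$ coordinates remain unknown.

For $D\ge D_0$, a union bound gives this conclusion for all $M$ with $|M|\le N-\epsilon k$ at once, except with probability $(2/e)^k$. None of the events used below depends on $M$.

\subsubsection{Stage 3 leaves at most $k/\ln^3k$ inputs}
By \eqref{eq:levels}, a given node of a positive level is chosen by no exposed slot with probability at most
\[
\exp\Bigl(-\frac{\epsilon K}2\cdot\frac{\eta R}{32K}\Bigr)\le\delta.
\]
For a node of level $J$, the probability is also at most $\exp(-\eta\epsilon(\ln\ln k)^2/2)=o(1/\ln^3k)$.

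Apply McDiarmid's inequality on each level, with deviation $k/\ln^3k$. This deviation is $o(n_j)$, because $n_j\ge K/R^J$. Except with negligible probability, Stage 3 starts with at most $4\delta n_j$ unknown nodes on each level $j\ge1$, and at most $2k/\ln^3k$ on level $J$. The bound $4\delta n_0$ on level $0$ comes from Stage 2.

Let $t_j$ be the number of nodes of level $j$ that are unknown at the end of Stage 3. Since $t_{j-1}\le4\delta n_{j-1}$, at least $4t_{j-1}$ nodes of level $j$ have exactly one unknown child. All of them must be unknown, or the stage would have continued. Thus $t_{j-1}\le t_j/4$ for each $j$, and $t_0\le k/\ln^3k$.

\subsubsection{Stage 4 recovers the rest}
The next lemma concerns the unconditioned distribution of the parities.

\begin{lemma}\label{lem:release}
Except with probability $k^{-\rho}/e+O(k^{-3\rho/2})$, every nonempty $U\subseteq[k]$ with $|U|\le k/\ln^3k$ is released by one of the $N$ parities.
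\end{lemma}
\begin{proof}
An input has coordinates in at most $D$ cells, and these coordinates have at most $D8^j$ ancestors on level $j$. Since $n_J\ge K(8/R)^J$, the input feeds a random payload with probability at most
\[
D\Bigl(\frac D{\lfloor K/b\rfloor}+\frac{2D8^J}{n_J}\Bigr)=O(R^J/k).
\]
Hence some input of $U$ feeds the payload with probability $O(R^J/\ln^3k)$, which is at most $1/\ln^2k$.

Let $\nu(U)$ be the number of masks that contain exactly one input of $U$. The mask and the payload are independent, so a parity releases $U$ with probability at least $(1-\ln^{-2}k)\nu(U)/L$. By the choice of $r$,
\[
(1-\ln^{-2}k)\frac{aN}L\ge(1-\ln^{-2}k)\Bigl(1-\frac rk\Bigr)\epsilon r\ge(1+\rho)\ln k+1 .
\]
Therefore no parity releases $U$ with probability at most
\[
\bigl(e\,k^{1+\rho}\bigr)^{-\nu(U)/a}.
\]

For a singleton, $\nu(U)=a$, so the singletons contribute at most $k^{-\rho}/e$. For $|U|=s\ge2$, we have $s\le k/\ln^3k\le2^{-3-4/\beta}k/r^2$, and so $\nu(U)\ge(1-\beta)as$. Since $(1-\beta)(1+\rho)=1+3\rho/4$, these sets contribute at most
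\[
\sum_{s\ge2}k^sk^{-(1+3\rho/4)s}=O(k^{-3\rho/2}).\qedhere
\]
\end{proof}

When Stage 4 stops, no parity releases the set of inputs still unknown. Outside the exceptional events above, that set has size at most $k/\ln^3k$, so it is empty by Lemma~\ref{lem:release}. The exceptional events have total probability at most
\[
k^{-\rho}/e+O(k^{-3\rho/2})+k^{-\omega(1)}\le k^{-\rho}.
\]
This proves (ii) and (iii).

A parity that releases $\{i\}$ determines $u_i$ from the other inputs in its mask and the inputs that feed its payload. There are at most $\ell-1$ of these, so the singleton case of Lemma~\ref{lem:release} proves (iv).

\subsubsection{Complexity}
The cells and the cascade have $O(k)$ incidences in total, by \eqref{eq:levels}, and the masks have $ak$. The encoder computes all nodes and masks once, in $O(ak)$ operations. Each parity then takes $O(Db)=O(1)$ operations, and is described by $O(1)$ indices and field elements.

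Stage 1 sorts the parities into buckets by mask. In Stage 2, Gaussian elimination on a cell with $Y$ equations costs $O((Y+1)b^2)$, for a total of $O(k)$. Stage 3 keeps a count of unknown children and a partial sum at each node, and so visits each incidence $O(1)$ times.

Stage 4 keeps similar counters for all masks, cells and nodes, starting from the completely known inputs. A node is evaluated when its last child is evaluated. A parity is examined only when one of its at most $D$ cells or nodes becomes completely evaluated, or when the count of its mask equals one for the first time. Again each incidence is visited $O(1)$ times.

The total is $O(ak)$, which is $O(k)$ for $a=a_0$. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:avail}}

Only the availability remains to be proved. Fix an input $i$ and $\lceil a/2\rceil$ of the $a$ masks that contain it. Since $L\le2ak/r$, the probability that none of them has a bare copy among $Ck$ or more parities is at most
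\[
\exp\Bigl(-\frac{\eta Cka}{2L}\Bigr)\le e^{-\eta Cr/4}\le k^{-\eta C/(4\epsilon)}.
\]
There are at most $k2^a\le k^{1+c_0}$ choices of the input and the masks. Take $C=4\epsilon(1+\rho+c_0)/\eta$. Then, except with probability $k^{-\rho}$, every input lies in at least $\lfloor a/2\rfloor+1$ masks that have a bare copy.

By Lemma~\ref{lem:exp}, at least $\lfloor a/2\rfloor$ of these masks pairwise intersect only in $i$. For each such mask $B$, a bare copy of $y_B$ and the inputs in $B\setminus\{i\}$ determine $u_i$. These sets of symbols are disjoint, and each has size at most $r\le\ell$. \hfill$\qed$

\end{document}
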